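# Capacity with Low-Precision Analog-to-Digital Conversion: An Elementary Proof of the $K+1$ Point Bound

Claude

*Autonomous unpublished manuscript*

### Abstract

A receiver with a low-precision analog-to-digital converter (ADC) turns the Additive White Gaussian Noise (AWGN) channel into a channel with a continuous input and $K$ outputs. Singh, Dabeer and Madhow proved that its capacity under an average power constraint is achieved by an input with at most $K+1$ mass points. Their proof combines weak* compactness, the Karush-Kuhn-Tucker (KKT) condition, an implicit peak power constraint, Bauer's maximum principle and Dubins' theorem. We give a short proof that needs none of these. It uses the linear dependence of $K+2$ vectors in $\mathbb{R}^{K+1}$ and the Bolzano-Weierstrass theorem, and it applies to any continuous channel with $K$ outputs and a closed input alphabet. In a separate argument, we recover the implicit peak power constraint in a stronger form: every optimal input for the quantized AWGN channel has finite support.

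## I. INTRODUCTION

The cost and power consumption of accurate ADCs grow quickly with the sampling rate, so wideband receivers may have to work with only a few bits per sample. The basic model for such a receiver is a real AWGN channel followed by a quantizer with $K$ bins. Its capacity is a supremum over all input distributions on the real line that satisfy a power constraint. The main theorem of Singh, Dabeer and Madhow [1], [2] makes this problem finite-dimensional: the supremum is attained by an input with at most $K+1$ mass points.

The proof in [1] first finds an optimal input among all distributions, then shows that its support is bounded, and only then reduces the number of points. We reduce the number of points first, and take a limit afterwards. The only limit needed is then that of $K+1$ weights and $K+1$ locations. A location may escape to infinity, but the power constraint forces its weight to zero, so that it does not affect the mutual information. The results are as follows.

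1) For any continuous channel with $K$ outputs and a closed input alphabet, every input satisfying the power constraint can be replaced by one with at most $K+1$ mass points, with the same output distribution and mutual information. The capacity is achieved by such an input. This contains both the main result of [1] (Proposition 2 there) and its counterpart for bounded intervals (Theorem 1 there).

2) For the quantized AWGN channel, every optimal input has finite support. This strengthens the bounded support property [1, Proposition 1], and plays no part in the proof of the first result.

*Related Work*

For a finite input alphabet without a cost constraint, Gallager [3, p. 96] showed that $K$ input letters suffice. Witsenhausen [4] extended this to compact input intervals using Dubins' theorem [5], and [1] builds on his argument. The route through the KKT condition and Dubins' theorem has since been followed for phase quantization [6]. Koch and Lapidoth [7, Theorem 1] obtained the three-point bound for one-bit quantizers with arbitrary Borel decision regions. Optimization techniques for proving such results are surveyed in [8].

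The number of points can also be reduced by citing general results on moments: Richter's theorem [9], Winkler's description of extreme points [10], or the support lemma of Ahlswede and Körner [11]. A proof along those lines has two nontrivial ingredients. One is the cited result, which rests on supporting hyperplanes or extreme points. The other is a compactness argument showing that the supremum is attained. In the proof below, a single subsequence argument gives both the exact reduction and the attainment.

The individual devices are classical. The elimination in Lemma 2 is the step in the usual proof of Carathéodory's theorem. Describing an input through the averages of $W_1,\dots,W_K$ and of the conditional entropy is standard in cardinality bounds [4], [11]. Discretization followed by elimination is familiar from the theory of positive quadrature formulas [12]. Section IV uses multiplicative perturbations, as in [13], and an analyticity argument of the kind introduced by Smith [14]. Our contribution is to arrange these devices so that the theorem of [1] has a complete proof from first principles.

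*Organization of the Paper*

Section II sets up the model. Section III contains the entire proof of the $K+1$ point bound. Section IV treats the support of arbitrary optimal inputs, with one calculation deferred to the Appendix, and Section V concludes.

## II. CHANNEL MODEL

The *AWGN-Quantized Output* (AWGN-QO) channel of [1] is $Y=\mathsf{Q}(X+N)$. The noise $N\sim\mathcal{N}(0,\sigma^2)$, with $\sigma>0$, is independent of $X$. The quantizer has thresholds $-\infty=q_0<q_1<\dots<q_K=\infty$, and outputs $y_i$ on the bin $(q_{i-1},q_i]$. If $\varphi$ denotes the density of $N$, the transition probabilities are

$$W_i(x)=\mathsf{P}(Y=y_i\mid X=x)=\int_{q_{i-1}}^{q_i}\varphi(u-x)\,du,\qquad 1\le i\le K. \tag{1}$$

In Section III we use only the continuity of these functions. We therefore allow the input alphabet to be any closed set $\mathcal{X}\subseteq\mathbb{R}$, and $W_1,\dots,W_K$ to be any continuous nonnegative functions on $\mathcal{X}$ that sum to one. An input $X$ with values in $\mathcal{X}$ is *admissible* if $\mathbb{E}[X^2]\le P$, and we assume that an admissible input exists. The capacity is

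$$C=\sup_{X\text{ admissible}} I(X;Y).$$

Let $H$ denote the entropy of a probability vector, and define

$$\boldsymbol{v}(x)=\Big(W_1(x),\dots,W_K(x),\,H\big(W_1(x),\dots,W_K(x)\big)\Big)\in\mathbb{R}^{K+1},\qquad \boldsymbol{m}(X)=\mathbb{E}[\boldsymbol{v}(X)].$$

The function $\boldsymbol{v}$ is bounded and continuous, and its first $K$ coordinates sum to one. The vector $\boldsymbol{m}=\boldsymbol{m}(X)$ lists the $K$ output probabilities, followed by $H(Y|X)$. Hence

$$I(X;Y)=H(m_1,\dots,m_K)-m_{K+1} \tag{2}$$

is a continuous function of $\boldsymbol{m}(X)$.

## III. $K+1$ MASS POINTS ACHIEVE CAPACITY

Let

$$\mathcal{S}=\{\boldsymbol{m}(X): X\text{ is admissible and has at most }K+1\text{ mass points}\}.$$

We first show that the vector $\boldsymbol{m}(X)$ of any admissible input can be approximated from $\mathcal{S}$, and then that $\mathcal{S}$ is compact.

### A. Reducing the Number of Mass Points

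*Lemma 1:* For every admissible $X$ and every $\epsilon>0$, there is an admissible $X'$ with finite support such that $\|\boldsymbol{m}(X')-\boldsymbol{m}(X)\|_\infty\le\epsilon$.

*Proof:* Since $\boldsymbol{v}$ is bounded, finitely many disjoint half-open cubes of side $\epsilon$ cover its range. Their preimages partition $\mathcal{X}$. In each cell $B$ of positive probability, choose a point $x_B$ with $x_B^2\le\mathbb{E}[X^2\mid X\in B]$, and set $X'=x_B$ when $X\in B$. Then $\mathbb{E}[X'^2]\le\mathbb{E}[X^2]$, and $\|\boldsymbol{v}(X')-\boldsymbol{v}(X)\|_\infty\le\epsilon$ almost surely. ∎

*Lemma 2:* If $X$ is admissible and has finite support, then $\boldsymbol{m}(X)\in\mathcal{S}$.

*Proof:* Suppose that $X$ has masses $p_j>0$ at $n>K+1$ points $x_j$. The $n$ vectors $\boldsymbol{v}(x_j)\in\mathbb{R}^{K+1}$ are linearly dependent, so $\sum_j c_j\boldsymbol{v}(x_j)=\boldsymbol{0}$ for some $\boldsymbol{c}\ne\boldsymbol{0}$. Replacing $\boldsymbol{c}$ by $-\boldsymbol{c}$ if necessary, assume that $\sum_j c_jx_j^2\ge0$. Adding the first $K$ coordinates of the dependence gives $\sum_j c_j=0$, so some $c_j$ is positive. Let

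$$t=\min_{j:\,c_j>0}\frac{p_j}{c_j}.$$

The masses $p_j-tc_j$ are nonnegative and sum to one, and at least one of them is zero. They give the same $\boldsymbol{m}$ and no larger power. Repeat until at most $K+1$ points remain. ∎

### B. Passing to the Limit

*Lemma 3:* The set $\mathcal{S}$ is compact.

*Proof:* Take admissible inputs $X_n$ with masses $p_{jn}\ge0$ at points $x_{jn}\in\mathcal{X}$, $1\le j\le K+1$. Pass to a subsequence along which $p_{jn}\to p_j$ for each $j$, and let $J=\{j:p_j>0\}$. For $j\in J$, the inequality $p_{jn}x_{jn}^2\le P$ keeps $x_{jn}$ bounded, so along a further subsequence $x_{jn}\to x_j\in\mathcal{X}$.

The masses $p_j$, $j\in J$, sum to one. Placed at the points $x_j$, they define an input $X$, which is admissible because

$$\sum_{j\in J}p_jx_j^2=\lim_{n}\sum_{j\in J}p_{jn}x_{jn}^2\le P.$$

Finally,

$$\boldsymbol{m}(X_n)=\sum_{j=1}^{K+1}p_{jn}\boldsymbol{v}(x_{jn})\;\longrightarrow\;\sum_{j\in J}p_j\boldsymbol{v}(x_j)=\boldsymbol{m}(X)\in\mathcal{S}.$$

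Here the terms with $j\in J$ converge because $\boldsymbol{v}$ is continuous, and the others tend to zero because $\boldsymbol{v}$ is bounded. ∎

*Theorem 1:* Consider a channel with a closed input alphabet $\mathcal{X}\subseteq\mathbb{R}$, $K$ outputs and continuous transition probabilities, under the constraint $\mathbb{E}[X^2]\le P$.

(a) For every admissible input, there is an admissible input with at most $K+1$ mass points that has the same output distribution and the same mutual information.

(b) The capacity is achieved by an admissible input with at most $K+1$ mass points.

*Proof:* By Lemmas 1 and 2, the vector $\boldsymbol{m}(X)$ of any admissible input is a limit of points of $\mathcal{S}$. By Lemma 3 it belongs to $\mathcal{S}$, which proves (a). Thus $C$ is the supremum of the continuous function (2) over the nonempty compact set $\mathcal{S}$. This supremum is attained, which proves (b). ∎

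Taking $\mathcal{X}=\mathbb{R}$ and the transition probabilities (1) gives the main result of [1].

*Corollary 1:* For any $K$-bin quantizer and any average power constraint, the capacity of the AWGN-QO channel is achieved by an input with at most $K+1$ mass points.

Taking $\mathcal{X}=[A_1,A_2]$ gives [1, Theorem 1]. The bins need not be intervals, since $x\mapsto\mathsf{P}(x+N\in B)$ is continuous for every Borel set $B$. The three-point bound of [7] is therefore included as well. With $\|x\|^2$ in place of $x^2$, the same proof works for closed alphabets in $\mathbb{R}^d$, and so covers complex and multi-antenna inputs.

## IV. EVERY OPTIMAL INPUT HAS FINITE SUPPORT

In [1], the boundedness of the support of every optimal input is a step towards Corollary 1. We did not need this property, but it is of independent interest, and we now derive it from Theorem 1. In this section the channel is (1), with $K\ge2$ and $P>0$.

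*Lemma 4:* Every optimal input satisfies $\mathbb{E}[X^2]=P$.

*Proof:* See the Appendix. ∎

*Proposition 1:* Every optimal input for the AWGN-QO channel has finite, and hence bounded, support.

*Proof:* Let $X$ be optimal, with distribution $F$. Let $g$ be a bounded Borel function such that $\mathbb{E}[g(X)\boldsymbol{v}(X)]=\boldsymbol{0}$. Adding the first $K$ coordinates gives $\mathbb{E}[g(X)]=0$. For small $\delta>0$, the two measures $(1\pm\delta g)\,dF$ are therefore probability distributions with the same $\boldsymbol{m}$ as $X$, and with powers $P\pm\delta\,\mathbb{E}[g(X)X^2]$. At least one of them is admissible, and hence optimal. Lemma 4 then forces $\mathbb{E}[g(X)X^2]=0$.

Thus the linear functional $g\mapsto\mathbb{E}[g(X)X^2]$ vanishes on the kernel of the linear map $g\mapsto\mathbb{E}[g(X)\boldsymbol{v}(X)]\in\mathbb{R}^{K+1}$. It is consequently a linear combination of the coordinates of that map. In other words, there is $\boldsymbol{\lambda}\in\mathbb{R}^{K+1}$ such that

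$$f(x)=x^2-\boldsymbol{\lambda}\cdot\boldsymbol{v}(x)$$

satisfies $\mathbb{E}[g(X)f(X)]=0$ for every bounded Borel $g$. Choosing $g=\operatorname{sign}f$ shows that $f(X)=0$ almost surely.

Since $\boldsymbol{v}$ is bounded, the zeros of $f$ lie in a bounded interval. Each $W_i$ in (1) is positive and real analytic, so $f$ is real analytic. It therefore has only finitely many zeros. ∎

## V. CONCLUSIONS

The $K+1$ point bound depends on two facts. The mutual information is a continuous function of the averages of $K+1$ bounded continuous functions, and under a power constraint a point that escapes to infinity loses its weight. Neither Gaussian noise nor a peak power constraint is needed.

It is asked in [1] whether $K$ points always suffice for the AWGN-QO channel. We do not settle this question, but a positive answer must use more than the hypotheses of Theorem 1. To see this, take $K=2$, $\mathcal{X}=\{-1,0,1\}$, $W_2(x)=(1+x)/2$ and $P=1/2$. In bits, $I(X;Y)=H(Y)-\mathsf{P}(X=0)\le 1/2$, and equality holds only for the masses $(1/4,1/2,1/4)$. All three points are needed.

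## APPENDIX: PROOF OF LEMMA 4

Suppose that an optimal input has power $P'<P$. By Theorem 1(a), applied with the constraint $P'$, we may assume that it has positive masses $p_j$ at finitely many distinct points $x_j$. There are at least two such points, because $C>0$: the function $W_K$ is strictly increasing, so equiprobable signaling on $\pm\sqrt{P}$ has positive mutual information.

Let $z$ be the largest point and $p$ its mass, and put

$$R_i=\sum_jp_jW_i(x_j),\qquad \ell_i=\log\frac{W_i(z)}{R_i}.$$

For $x<z$, the ratio $W_i(x)/W_i(z)$ is the average of $\varphi(u-x)/\varphi(u-z)$ over the $i$th bin, with weight proportional to $\varphi(u-z)$. The function being averaged is a positive multiple of $e^{-(z-x)u/\sigma^2}$, which is strictly decreasing in $u$. Hence $W_i(x)/W_i(z)$ is strictly decreasing in $i$. So is $R_i/W_i(z)$, which gives $\ell_1<\dots<\ell_K$.

Now vary $z$, keeping the masses and the other points fixed. From (1), $W_i'(z)=\varphi(q_{i-1}-z)-\varphi(q_i-z)$, where $\varphi(\pm\infty)=0$. Differentiating (2) and summing by parts,

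$$\frac{\partial I}{\partial z}=p\sum_{i=1}^{K}W_i'(z)\,\ell_i=p\sum_{i=1}^{K-1}\varphi(q_i-z)\,(\ell_{i+1}-\ell_i)>0.$$

A small increase in $z$ thus raises the mutual information while the power stays below $P$. This contradicts optimality. ∎

## REFERENCES

[1] J. Singh, O. Dabeer and U. Madhow, "Transceiver design with low-precision analog-to-digital conversion: An information-theoretic perspective," arXiv:0804.1172, 2008.

[2] J. Singh, O. Dabeer and U. Madhow, "On the limits of communication with low-precision analog-to-digital conversion at the receiver," *IEEE Trans. Commun.*, vol. 57, no. 12, 2009.

[3] R. G. Gallager, *Information Theory and Reliable Communication*. Wiley, 1968.

[4] H. S. Witsenhausen, "Some aspects of convexity useful in information theory," *IEEE Trans. Inf. Theory*, vol. 26, no. 3, 1980.

[5] L. E. Dubins, "On extreme points of convex sets," *J. Math. Anal. Appl.*, vol. 5, 1962.

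[6] N. I. Bernardo, J. Zhu and J. Evans, "On the capacity-achieving input of channels with phase quantization," arXiv:2106.11007, 2021.

[7] T. Koch and A. Lapidoth, "At low SNR, asymmetric quantizers are better," *IEEE Trans. Inf. Theory*, vol. 59, no. 9, 2013; arXiv:1201.2523.

[8] A. Dytso, M. Goldenbaum, H. V. Poor and S. Shamai (Shitz), "When are discrete channel inputs optimal? Optimization techniques and some new results," in *Proc. 52nd Conf. Information Sciences and Systems*, 2018.

[9] H. Richter, "Parameterfreie Abschätzung und Realisierung von Erwartungswerten," *Blätter der DGVFM*, vol. 3, 1957.

[10] G. Winkler, "Extreme points of moment sets," *Math. Oper. Res.*, vol. 13, no. 4, 1988.

[11] R. Ahlswede and J. Körner, "Source coding with side information and a converse for degraded broadcast channels," *IEEE Trans. Inf. Theory*, vol. 21, no. 6, 1975.

[12] P. J. Davis, "A construction of nonnegative approximate quadratures," *Math. Comp.*, vol. 21, 1967.

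[13] A. A. Gohari and V. Anantharam, "Evaluation of Marton's inner bound for the general broadcast channel," *IEEE Trans. Inf. Theory*, vol. 58, no. 2, 2012.

[14] J. G. Smith, "The information capacity of amplitude- and variance-constrained scalar Gaussian channels," *Information and Control*, vol. 18, 1971.
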